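# Proportionality up to One Good for Sufficiently Many Couples

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the division of indivisible goods among $n$ couples, where the two members of a couple share one bundle but have their own additive valuations. The best general guarantee known gives one member of each couple proportionality up to one good (PROP1) and the other proportionality up to two goods. Whether both can always be given PROP1 has remained open. We prove that they can whenever $n$ exceeds an absolute constant, for any number of goods and arbitrary additive valuations. The same statement is false for groups of three. Our constant is not explicit, and the question remains open for the finitely many values of $n$ below it.

## 1 Introduction

Fair division, studied since the work of Steinhaus [19], asks how a set of resources should be distributed among recipients who value them differently. The recipients are often not individuals. An estate may be divided among households, with everyone in a household enjoying what that household receives. The simplest such setting has $n$ couples, and each of the $2n$ agents has an *additive* valuation: her value for a bundle is the sum of her values for its goods. Which fairness guarantees survive when each bundle must satisfy two people?

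A basic requirement is *proportionality*: each agent should value her bundle at no less than $1/n$ of her value for all the goods. With indivisible goods this can fail even when there is only one good. The standard relaxation is *proportionality up to one good* (PROP1) [5], which lets an agent fall short of her share provided that one more good would close the gap. PROP$k$ allows $k$ goods. For individual recipients, letting them pick goods in turn achieves PROP1.

For couples, Bu et al. [3] proved that a PROP$O(\log n)$ allocation exists. Gölz and Yaghoubizade [11] improved this to PROP1 for one member of each couple and PROP2 for the other. They asked whether PROP1 can be guaranteed to both, and established it in special cases.

In this paper we answer this question affirmatively for every sufficiently large number of couples.

## 2 Additional Related Work

The model of Bu et al. [3] has individual agents and an allocator with her own valuation for each agent's bundle. It is equivalent to division among couples, and our notion is called *doubly PROP-1* there. Both [3] and [11] show that two couples admit an allocation that is envy-free up to one good (EF1), which implies PROP1. The latter also obtains PROP1 for any number of couples in restricted settings, such as binary valuations in which all agents approve equally many goods.

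Envy-based notions behave much worse. Kyropoulou et al. [13] studied which group sizes admit EF1, and it can fail for three or more couples [11]. Deciding its existence is NP-complete for three couples [6]. Dupré la Tour [7] showed that $n$ couples may require the removal of $\Omega(\sqrt n)$ goods.

For larger groups, discrepancy theory gives nearly tight bounds [14, 15, 18]. These bounds hide constant factors, so they cannot distinguish PROP1 from PROP2.

## 3 Our Results

Our main result, Theorem 5, is that PROP1 allocations exist for $n$ couples whenever $n\ge n_0$, where $n_0$ is an absolute constant. There is no restriction on the valuations or the number of goods.

The difficulty is that an instance may have no goods to spare, so even one rounding error matters. We first show that each couple needs exact counts in only two sets of goods, and can tolerate small perturbations of its share otherwise. This lets a small number of couples hold one good that can later be exchanged for any other of the same kind. We then serve almost all couples in small batches, keeping the remaining goods representative and meeting two counting constraints exactly. Finally, chains of exchanges remove the conflicts among the last couples.

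The plan combines Rödl's nibble [16] with the absorbing method [17], and the linear-algebraic rounding follows Beck and Fiala [2]. Other borrowed ideas are credited where they appear.

## 4 Preliminaries

There are $n$ couples and a set $M$ of $m$ goods. The members of couple $i$ have nonnegative additive valuations $u_i$ and $v_i$. We identify sets with their indicator vectors and write $f(x)=\sum_g f(g)x_g$ and $x(Y)=\sum_{g\in Y}x_g$. Inequalities between vectors are coordinatewise.

A bundle $B$ is PROP1 for an agent with valuation $u$ if $u(B)\ge u(M)/n$, or if $u(B\cup\{g\})\ge u(M)/n$ for some $g\notin B$. An allocation is PROP1 if each couple's bundle is PROP1 for both members. Adding goods preserves this property, so it suffices to find disjoint bundles.

An instance is *normalized* if:

- all values lie in $[0,1]$, and each agent has $n$ designated *top goods* of value 1;
- $m\le n^8$ is a multiple of $n$, and at least $n$ goods are *dummies*, worth zero to everyone.

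In such an instance the *loss* of $B$ is $u(M)/n-u(B)$. A bundle is *acceptable* to a couple if, for each member, it has loss at most $1-\frac1{2n}$ and does not contain all her top goods.

Fix an agent in a normalized instance. Rank the goods $g_1,\dots,g_m$ by nonincreasing value, with $n$ dummies last, and let $[z]=\{g_1,\dots,g_z\}$. Give each *level* $z\le m-n$ the weight $\Delta_z=u(g_z)-u(g_{z+1})$. The weights sum to 1, and the loss of $B$ is
$$\sum_z\Delta_z\left(\frac zn-|B\cap[z]|\right).\tag{1}$$
*Block* $q$ consists of the levels $qn\le z<(q+1)n$ and the goods $g_{qn+1},\dots,g_{(q+1)n}$. Its *upper half* consists of its levels $z\ge z_q:=qn+\lceil n/2\rceil$, and its *lower half* of the others.

Start with all levels *active*, and let $W$ denote the total active weight. While $W>n^{-2}$ and some upper half has active weight at least $W/200$, deactivate that half. This stops after $O(\log n)$ steps, in one of three states.

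- The agent is *settled* if $W\le n^{-2}$.
- Otherwise she is *anchored* if the lower half of some block $a$ has weight at least $W/200$. We fix one such $a$.
- Otherwise she is *spread*. Then every block has active weight below $W/100$.

Put $a=0$ for settled and spread agents. The agent's *quota* is $a$, and her *quota set* is $[an]$. Her *marked prefixes* are the sets $[z_q]$ for the blocks with a deactivated half, together with $[z_a]$ if she is anchored. Her *residual valuation* is $r=W^{-1}\sum_{z\text{ active}}\Delta_z\mathbf 1_{[z]}$, or zero if $W=0$.

Let couple $j$ have quota sets $S_j,T_j$ and quota vector $\mathbf a_j=(a_j,b_j)$. The *type* of a good for $j$ is
$$\tau_j(g)=(\mathbf 1_{S_j}(g),\mathbf 1_{T_j}(g))\in\{00,10,01,11\}.$$
The goods of one type form a *cell* of $j$. Extending $\tau_j$ additively, we have $\tau_j(M)=n\mathbf a_j$.

## 5 Initial Observations

We first reduce the problem to normalized instances. The use of sunflowers to find disjoint sets with equal sums goes back to Erdős and Sárközy [10].

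**Observation 1.** *It suffices to find disjoint acceptable bundles in every normalized instance with large $n$.*

*Proof.* Add dummies so that $m\ge n$. An agent with fewer than $n$ positively valued goods finds every bundle PROP1, so we may replace her valuation by a strictly positive one.

Let $t>0$ be an agent's $n$th largest value. Put $u'=\min(u,t)/t$, and let her $n$ best goods be her top goods. Suppose $B$ has $u'$-loss at most 1 and misses a top good, and let $g$ be her best good outside $B$. Then $u'(g)=1$, so $u'(B)+u'(g)\ge u'(M)/n$. The function $u''=u-tu'$ is positive on fewer than $n$ goods, so $u''(B)+u''(g)\ge u''(M)/n$. Hence $B$ is PROP1 for $u$. We now work with the valuations $u'$.

Suppose $m'>n^7$ goods are top goods for nobody, and let $w=12n$. Classify their $w$-subsets by the $2n$ agents' values, rounded down to multiples of $(m')^{-2}$. There are at most $(m')^{6n}$ classes, so for large $n$ one class has more than $(wn)^w$ members.

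By the sunflower lemma [9], more than $w!(n-1)^w$ sets of size $w$ include $n$ whose pairwise intersections are all equal. Removing the common part gives $n$ disjoint nonempty sets whose values differ by at most $(m')^{-2}$ for every agent. Give one to each couple and repeat. The total loss incurred is at most $\sum_{m'>n^7}(m')^{-2}<\frac1{2n}$. After adding dummies, the remaining instance is normalized. ∎

We use two ways of rounding a fractional bundle. The first preserves expectations.

**Lemma 2.** *Let $x\in[0,1]^E$, and fix two linear orders on $E$. There is a random set $B$ with mean $x$ such that $|B\cap Z|\in\{\lfloor x(Z)\rfloor,\lceil x(Z)\rceil\}$ for every prefix $Z$ of either order. If $u:E\to[0,1]$ is nonincreasing along one of the orders, then $\Pr[u(B)<u(x)-1+\varepsilon]\le\varepsilon$ for every $\varepsilon>0$.*

*Proof.* The prefixes form two laminar families, so the constraints are totally unimodular and $x$ is a convex combination of integral solutions [4]. Since $u$ is a nonnegative combination of prefix indicators of total weight at most 1, any two outcomes differ in value by at most 1. If the stated event has probability $p>0$, then every outcome has value below $u(x)+\varepsilon$. Taking expectations gives $u(x)<u(x)+\varepsilon-p$. ∎

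The second meets two counting constraints exactly. It uses the idea, taken from [11], of maximizing the minimum slack to remove a degree of freedom.

**Lemma 3.** *Let $x\in[0,1]^M$ and $u,v:M\to[0,1]$. Suppose $x(S)\le a+\varepsilon$ and $x(T)\le b+\varepsilon$, where $a,b$ are integers and $0\le\varepsilon<1$. Then the fractional entries of $x$ can be rounded to give a set $B$ with $|B\cap S|\le a$ and $|B\cap T|\le b$ that loses at most $2/3+2\varepsilon$ relative to $x$ in each of $u$ and $v$.*

*Proof.* Lower fractional entries by a total of at most $2\varepsilon$ so that $x(S)\le a$ and $x(T)\le b$. Let $Q$ be the polytope of vectors in $[0,1]^M$ that satisfy these two constraints and agree with $x$ on its integral entries. It is integral, because a 0/1 matrix with two rows is totally unimodular.

Maximize $t$ subject to $y\in Q$, $u(y)\ge u(x)+t$ and $v(y)\ge v(x)+t$. The optimum is nonnegative, and at a basic optimum $y$ lies on a face of $Q$ of dimension at most one. Write $y=\lambda B'+(1-\lambda)B''$, where $B',B''$ are its endpoints.

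At most three coordinates vary along this face, since $Q$ has only two constraints besides the bounds on coordinates. Rounding to $B'$ loses at most $(1-\lambda)|B''\setminus B'|$, and rounding to $B''$ loses at most $\lambda|B'\setminus B''|$. The two cardinalities sum to at most 3, so one of these losses is at most $2/3$. ∎

The next lemma lets us apply Lemma 3 to only a few couples. The argument is that of Eisenbrand and Weismantel [8].

**Lemma 4.** *A family of vectors in $\{-7,\dots,7\}^2$ with sum $d$ has a subfamily with sum $d$ and size $O(\|d\|_1+1)$.*

*Proof.* Take a minimal such subfamily, so that no nonempty part of it sums to zero. Append $\|d\|_1$ signed unit vectors to make the total zero. By the Steinitz lemma [12], the vectors can be ordered so that all partial sums have maximum norm at most 14. Within a run containing no appended vector the partial sums are distinct, so each such run has length at most $29^2$. ∎

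## 6 PROP1 Allocations for Instances with Many Couples

**Theorem 5.** *There is an absolute constant $n_0$ such that every instance with $n\ge n_0$ couples and nonnegative additive valuations has a PROP1 allocation.*

*Proof.* Otherwise, by Observation 1, there is a sequence of normalized instances with $n\to\infty$ that have no disjoint acceptable bundles. We pass to subsequences freely and assume throughout that $n$ is large. Constants in $O(\cdot)$ are absolute.

### Categories and chains

A *frame* consists of a constant $c>0$, a set $\mathcal F$ of *fat* types, and a surjection $\pi:\mathcal F\to\{1,\dots,\ell\}$. For each $n$ in a subsequence, it also has a partition of $M$ into *categories* $A_1,\dots,A_\ell$ and a set $G$ of $n^{1-o(1)}$ couples. We require, uniformly over $j\in G$, that:

- every cell of fat type has at least $n^{1-o(1)}$ goods;
- at most $n^{1-c}$ goods are *misplaced* for $j$, meaning that $\tau_j(g)\notin\mathcal F$ or $g\notin A_{\pi(\tau_j(g))}$.

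A frame with $\ell=1$ exists. Group the couples by the four numbers $\lfloor\log_2(1+\min(n,|\text{cell}|))\rfloor$, and let $G$ be the largest group. Pass to a subsequence on which these numbers, divided by $\log_2n$, converge. Call a type fat if its limit is 1.

Since $\ell\le4$, we can fix a frame with $\ell$ as large as possible. Type $00$ is fat because of the dummies.

A good is *regular* if it is misplaced for at most half of $G$. At most $2n^{1-c}$ goods are irregular. Let $F_j$ consist of the goods that are irregular or misplaced for $j$. Decreasing $c$, we may assume $|F_j|\le n^{1-c}$ and $c\le1/8$. Fix a constant $\beta>0$ that is a sufficiently small multiple of $c$.

We also keep, outside $M$, an unlimited stock of copies of one more dummy. It has type $00$ for everyone and counts as a regular good of category $\pi(00)$.

For $Y\subseteq A_p$, a *chain for $Y$* is a sequence of at most four cells, with types in $\pi^{-1}(p)$, belonging to distinct couples of $G$. Each cell must share at least $n^{1-2\beta}$ goods with its predecessor, where $Y$ precedes the first cell. The chain *covers* the goods of its last cell.

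**Lemma 6.** *Let $Y\subseteq A_p$ have at least $n^{1-\beta}$ goods, let $g$ be a regular good of category $p$, and forbid at most $n^{1-\beta}/10$ couples. Draw four cells independently and uniformly from the $4n$ cells of all couples. With probability at least $n^{-5\beta}$, some initial segment of the draw, read backwards, is a chain for $Y$ that covers $g$ and uses no forbidden couple.*

*Proof.* Consider only the cells of couples in $G$ with types in $\pi^{-1}(p)$. Say that two sets *overlap* if they share at least $n^{1-2\beta}$ goods. Let $R_1$ be the cells that overlap $Y$. Let $R_{t+1}$ consist of $R_t$ and the cells that overlap at least $n^{1-\beta}$ cells of $R_t$. Every couple of $G$ has a cell in $R_1$, since only $n^{1-c}$ goods are misplaced for it.

We claim that, for large $n$ and every $Y$, at least three quarters of $G$ have all these cells in $R_4$. Suppose this fails along a subsequence. A failing couple has between one and three cells in each of $R_1,\dots,R_4$, so it has the same cells in $R_t$ and $R_{t+1}$ for some $t\le3$. Keep $n^{1-o(1)}$ failing couples that have the same $t$ and the same set of *reached* types, meaning those whose cells lie in $R_t$. We may assume this set does not depend on $n$.

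Each unreached cell of a kept couple overlaps fewer than $n^{1-\beta}$ reached cells. By averaging, there is a kept couple $j_0$ with the following property: for all but $6n^{1-\beta}$ kept couples $j$, no reached cell of either $j$ or $j_0$ overlaps an unreached cell of the other.

Split $A_p$ into the goods lying in reached cells of $j_0$ and the rest. Map the reached types to the first part and the unreached types to the second. Each of those couples $j$ now has only $O(n^{1-2\beta})$ misplaced goods. This is a frame with $\ell+1$ categories, a contradiction.

Since $g$ is regular, the claim shows that at least $|G|/4\ge n^{1-\beta}$ cells of $R_4$ contain $g$. Start at one of them. From a cell of $R_{t+1}\setminus R_t$, step to an overlapping cell of $R_t$, and stop on reaching $R_1$. Each of these at most four choices has at least $n^{1-\beta}/2$ options that avoid forbidden and previously used couples. The probability is therefore at least $(n^{-\beta}/8)^4\ge n^{-5\beta}$. ∎

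### Worth and slots

We next identify the quantities that must be counted exactly. Let $\Lambda\subseteq\mathbb Z^2$ be generated by the differences of fat types with the same image under $\pi$. Define
$$\rho(\xi_1,\xi_2)=\begin{cases}(\xi_1,\xi_2)&\text{if }\Lambda=\{0\},\\ \xi_2&\text{if }\Lambda=\mathbb Z(1,0),\\ \xi_1&\text{if }\Lambda=\mathbb Z(0,1),\\ \xi_1+\xi_2&\text{if }\Lambda=\mathbb Z(1,-1),\\ 0&\text{otherwise.}\end{cases}$$
In the last case $(1,1)\in\Lambda$. In every case $\rho$ is linear and monotone, vanishes on $\Lambda$, and satisfies the following for integer vectors $\xi$:
$$\rho(\xi)\ge0\ \Longrightarrow\ \xi+\lambda\ge0\text{ for some }\lambda\in\Lambda\text{ with }\|\lambda\|=O(\|\xi\|).\tag{2}$$

The *worth* $\omega(g)$ of a regular good of category $\pi(X)$ is $\rho(X)$. Irregular goods have worth zero. For $j\in G$ and $g\notin F_j$ we have $\omega(g)=\rho(\tau_j(g))$. Hence $n\rho(\mathbf a_j)=\omega(M)+O(n^{1-c})$. By integrality, $\rho(\mathbf a_j)$ has the same value $\bar\rho$ for all $j\in G$. Put $\delta=n\bar\rho-\omega(M)$, so that $\delta=O(n^{1-c})$.

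A *slot* for $j\in G$ has a *pattern*, which is either one fat type or, if both are fat, the pair $\{10,01\}$. For each type in the pattern it has a *target*: a set of at least $n^{1-2\beta}/2$ goods of that cell, outside $F_j$. Unless we say otherwise, the target is the whole cell minus $F_j$. Let $\sigma$ be the sum of the types in the pattern. A set $U$ of at most two goods *fits* the slot if $\tau_j(U)\ge\sigma$.

A few couples can make up the shortfall $\delta$ by using goods that most couples cannot use.

**Lemma 7.** *There are $O(n^{1-c})$ couples $j\in G$, with slots of sums $\sigma_j$ and pairwise disjoint sets $U_j\subseteq M$ fitting them, such that $\sum_j(\rho(\sigma_j)-\omega(U_j))\ge\delta$.*

*Proof.* We may assume $\delta\not\le0$.

First suppose that neither $10$ nor $01$ is fat. Then $a_j=b_j$ for all $j\in G$. As $\delta\ne0$, type $11$ is fat, $\rho$ is the identity, every worth is $(0,0)$ or $(1,1)$, and $\delta=(d,d)$ with $d>0$.

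Partition $S_j\cup T_j$ into $a_jn$ sets, each a good of type $11$ or a pair of types $10$ and $01$. At least $d$ of these sets have worth zero. View them as a matching, representing a single good by an edge to a duplicate of that good. Any $3d-2$ matchings of size $d$ in a graph contain $d$ disjoint edges from distinct matchings [1]. This gives $d$ couples and disjoint sets $U_j$ of worth zero. Give these couples slots with pattern $11$.

Now suppose that $10$ or $01$ is fat. Maintain an assignment of some goods to distinct couples of $G$. Let $\omega'(g)=\rho(\tau_j(g))$ if $g$ is assigned to $j$, and $\omega'(g)=\omega(g)$ otherwise. Put $\delta'=n\bar\rho-\omega'(M)$. For an unused couple $j$, the *gains* $\rho(\tau_j(g))-\omega'(g)$ sum over $M$ to $\delta'$. Assigning $g$ to $j$, and releasing its previous couple if any, lowers $\delta'$ by the gain of $g$.

If $\rho$ is scalar, repeatedly choose a good of positive gain. Otherwise the gains lie in $\{-1,0,1\}^2$. Say $\delta'_1>0$; the other coordinate is symmetric.

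- If $\delta'_2<0$, choose any good whose gain has first coordinate 1.
- If $\delta'_2\ge0$, some gain has positive coordinate sum, so it is $(1,0)$, $(1,1)$ or $(0,1)$. Choose it.

Each step lowers the sum of the positive coordinates of $\delta'$, except a step that takes $\delta'_2$ from 0 to $-1$. Such a step leaves that sum unchanged and is followed by one that lowers it. So $\delta'\le0$ after $O(n^{1-c})$ steps.

Let $g$ be assigned to $j$, and let $X=\tau_j(g)$.

- If $X$ is fat, use pattern $X$ and $U_j=\{g\}$.
- If $X=11$ is not fat, then both quota sets have at least $n$ goods, so $10$ and $01$ are fat. Use that pair and $U_j=\{g\}$.
- If $X=10$ is not fat, then $11$ and $01$ are fat. Use pattern $11$, and let $U_j$ consist of $g$ and an otherwise unused good of type $01$ outside $F_j$. The case $X=01$ is symmetric.

In each case $\rho(\sigma_j)-\omega(U_j)=\rho(X)-\omega(g)$, and the sum of these is at least $\delta$. ∎

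The next lemma shows that a slot can be created without distorting what a couple takes on average. A *test function* is a function $M\to[0,1]$.

**Lemma 8.** *For each $j\in G$ with a slot there is a list of $O(\log n)$ test functions with the following property. Let $0<\mu\le n^{-1/2}$ and $n^{-c}\le\varepsilon\le n^{-4\beta}$. Let $E\subseteq M$ satisfy $|\mu f(E)-f(M)/n|\le\varepsilon$ for every listed $f$.*

*Then $\mu\mathbf 1_E$ is within $\ell_1$-distance $O(\varepsilon)$ of a vector $y+\mu\mathbf 1_R$, where $R\subseteq E$, $\mu|R|=O(1)$ and $y\in[0,1]^{E\setminus R}$. Moreover, let $y'\in[0,1]^M$ vanish wherever $y$ does, have the same test values as $y$, and have $O(\log n)$ fractional entries. Then there is a random bundle $B$ with mean $y'+\mu\mathbf 1_R$, containing $O(1)$ goods of $R$, such that:*

1. *$B$ is always acceptable to $j$, and $\omega(B)=\bar\rho$.*
2. *With a probability $\eta\ge n^{-3\beta}$ depending only on $\mu$ and $n$, the slot is* open*. This means that $B$ contains a set $U$ with one good from each target, and that $(B\setminus U)\cup U'$ is acceptable for every fitting $U'$ disjoint from $B\setminus U$.*

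*Proof.* Let $r_u,r_v$ be the members' residual valuations, and put $\kappa=10^{-4}$ and $\theta=\kappa^2/100$.

For a spread member, take the five blocks in which her cumulative active weight reaches $W/6,\dots,5W/6$. There is active weight at least $W/10$ strictly between any two consecutive ones, and also after the fifth. By pigeonhole, the $i$th of these blocks contains a set $Y_i$ of at least $20\theta n$ goods, outside $F_j$ and inside one cell, on which $r_u$ and $r_v$ vary by at most $\kappa$.

The list consists of $r_u$, $r_v$, and the indicators of the marked prefixes, the sets of top goods, the cells, the targets, $F_j$ and the sets $Y_i$.

*Virtual goods.* Start from $\mu\mathbf 1_E$ and delete the mass on $F_j$. Reserve $\lceil n^{-3\beta}/\mu\rceil$ goods from each target, and replace them all by one virtual good $h$ of mass $\eta=\mu\lceil n^{-3\beta}/\mu\rceil$. From each $Y_i$, reserve $\lceil\theta/\mu\rceil$ further goods and replace them by a virtual good $h_i$ with their total mass. Let $R$ be the set of reserved goods.

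In each member's ranking, $h_i$ takes the rank of the lowest good of $Y_i$. The good $h$ takes the last rank of her quota set if her coordinate of $\sigma$ is 1, and rank $m$ otherwise. Virtual goods inherit prefix membership and residual values from these ranks. Thus $h$ has type $\sigma$, and $h_i$ has the type of $Y_i$.

The total type of the resulting vector is within $O(\varepsilon)$ of $\mathbf a_j$ and lies in the span of the fat types. Hence the integer vector $\mathbf a_j$ lies in that span too. Rescale the unreserved goods within fat cells, changing $O(\varepsilon)$ mass, so that the total type is exactly $\mathbf a_j$. This is possible because each fat cell retains unreserved mass much larger than $\varepsilon$. Let $y$ be the unreserved part. Given $y'$, let $x$ consist of $y'$ and the virtual goods.

*A shift for spread members.* For each spread member choose $w\in\mathbb R^5$, with $\max_i|w_i|=1$, solving the four equations
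$$\sum_iw_i\,\big(r_u(h_i),r_v(h_i),\tau_j(h_i)\big)=0.$$
Adding $t\theta w_i$ to the mass of $h_i$, for $t\in[-1,1]$, preserves $r_u(x)$, $r_v(x)$ and $\tau_j(x)$.

Some partial sum of $w$ has absolute value at least $1/2$. So there are active levels $z$, of total weight at least $W/10$, for which $x([z])$ sweeps an interval of length between $\theta$ and $10\theta$ as $t$ varies. For uniform $t$, the fractional part of each such $x([z])$ exceeds $1-\theta/10$ with probability at most $1/10$. By Markov's inequality, this happens on more than half of their weight with probability at most $1/5$.

Choose the members' parameters $t$ independently, and take a union bound over two members and two signs. We find parameters such that, both for them and for their negatives, each spread member has active weight at least $W/20$ on levels with fractional part at most $1-\theta/10$. Apply these shifts with a uniformly random common sign.

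*Rounding.* Apply Lemma 2 to $x$ with the two rankings. Replace each selected $h_i$ by a uniformly random good reserved for it. If $h$ is selected, replace it by a set $U$ containing a uniformly random good reserved for $h$ from each target. Call the result $B$, and call the slot open if $h$ was selected.

The mean of $B$ is as claimed. It avoids $F_j$ and has $\tau_j(B)=\mathbf a_j$, so its worth is $\bar\rho$.

Let $B'$ be $B$, or a bundle obtained from it by replacing $U$ with a fitting set. It has only $O(\log n)$ top goods of either member. Fix one member. Each virtual good is replaced by a set containing a good that she ranks at least as high, unless it has rank $m$. Hence $|B'\cap[z]|\ge\lfloor x([z])\rfloor$ at every level.

The mass of each marked prefix $[z_q]$ is within $1/10$ of $z_q/n$. So a deactivated level $z$ of block $q$ has $x([z])\ge q$, and contributes at most $\Delta_z(1-1/n)$ to (1). The active levels contribute at most
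$$W\left(\frac{r(M)}n-r(x)\right)+\sum_{z\text{ active}}\Delta_z\,\mathrm{frac}\big(x([z])\big).\tag{3}$$
The first term is at most $W(10\theta\kappa+o(1))=W(\theta/1000+o(1))$.

If the member is settled, (3) is at most $2n^{-2}$. If she is spread, the second term is at most $W(1-\theta/200)$. If she is anchored, each level in the lower half of block $a$ satisfies
$$a=x([an])\le x([z])\le x([z_a])\le a+\tfrac23,$$
so the second term is at most $W(1-1/600)$. In the last two cases (3) is at most $W(1-1/n)$. Her loss is therefore always at most $1-1/n+2n^{-2}\le1-\frac1{2n}$. ∎

### Assigning roles

Call the couples of Lemma 7 *dedicated*. Choose $k_0=\lceil n^{1-30\beta}\rceil$ other couples to be *final*.

For each final couple, divide the regular goods into $O(1)$ *classes*, according to category and a grid of side $1/100$ on its two valuations. A class is *large* if it has at least $n^{1-\beta}$ goods. Let $\tilde u,\tilde v$ agree with the couple's valuations on large classes and vanish elsewhere. This lowers each member's share by $o(1)$.

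Next choose *converters*. There are four kinds, each with a slot pattern and an *intake*:

| Pattern | Intake |
|---|---|
| $11$ | $10$ and $01$ |
| $10$ and $01$ | $11$ |
| $10$ | $11$ |
| $01$ | $11$ |

For each kind whose types are all fat, take $\lceil k_0n^{4\beta}\rceil$ unused couples of $G$.

Finally we build *donors*. Each large class of a final couple gets twelve donors. Each intake cell of a converter $j$, minus $F_j$, gets one.

To build a donor for a set $Y$, make $\lceil n^{20\beta}\rceil$ draws as in Lemma 6, forbidding all couples used so far, and keep one chain from each draw that yields one. Each couple in a chain gets a slot. Its pattern is the type of its cell in the chain, and its target is the intersection of that cell with its predecessor, minus $F_j$.

Only $O(n^{1-6\beta})$ couples are used in total, so Lemma 6 applies throughout. By a Chernoff bound and $m\le n^8$, we can fix the draws so that, in every donor, each regular good of the relevant category is covered by at least $n^{14\beta}$ chains.

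A donor *works* if each such good is covered by one of its chains whose slots are all open. A working donor for $Y$ can take any available regular good of its category and free a good of $Y$. The last couple of the chain puts the given good in its slot, and each couple passes its old slot good to its predecessor. The first couple's old good lies in $Y$, and all the bundles remain acceptable.

Couples with no role are *ordinary*. Fix $j^*\in G$, with quota vector $(a^*,b^*)$, and let $S^*=S_{j^*}\cup F_{j^*}$ and $T^*=T_{j^*}\cup F_{j^*}$. Their sizes are within $n^{1-c}$ of $a^*n$ and $b^*n$, and every bundle satisfies
$$\omega(B)\le\rho\big(|B\cap S^*|,|B\cap T^*|\big).\tag{4}$$

An ordinary couple has six test functions: its two valuations, and the indicators of $S^*$, $T^*$ and its two sets of top goods. A final couple has the same six, with $\tilde u,\tilde v$ as valuations. A couple with a slot has those of Lemma 8. There are $O(n)$ test functions in total.

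### Serving the couples

**Lemma 9.** *All non-final couples can be given disjoint acceptable bundles such that the set $P$ of remaining goods has $\omega(P)\ge k_0\bar\rho$ and*
$$\left|\frac{f(P)}{k_0}-\frac{f(M)}n\right|\le n^{-c/2}\quad\text{for every test function }f.$$
*Moreover, all donors work, and at least $k_0n^\beta/2$ converters of each kind in use have open slots.*

*Proof.* Set aside the sets $U_j$ of Lemma 7, and let $P$ be the pool of remaining goods. Serve first the couples with slots and then the ordinary couples, in $O(n^{3/4})$ predetermined batches of size at most $n^{1/4}$. No batch mixes the two kinds.

Consider a batch of size $s$, when $k$ couples are unserved. Put $\mu=s/k$ and
$$\varepsilon=n^{-c}+\max_f\left|\frac{f(P)}k-\frac{f(M)}n\right|.$$
We stop if $\varepsilon>n^{-c/2}$, and will show that this is unlikely.

*Step 1: separate the supports.* Consider nonnegative vectors $x_i$ on $P$, one for each couple in the batch, such that $\sum_ix_i=\mu\mathbf 1_P$ and $f(x_i)=f(P)/k$ for each test function of $i$. The choice $x_i=\mathbf 1_P/k$ is feasible. At a vertex of this polytope, only $O(s\log n)$ goods lie in more than one support. Their total mass is below $n^{-c}$, and we leave them in the pool. We obtain disjoint sets $E_i$ with $|\mu f(E_i)-f(M)/n|\le\varepsilon$ for each test function of $i$.

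*Step 2: make most entries integral.* Let $y_i=\mu\mathbf 1_{E_i}$ for an ordinary couple. For a couple with a slot, let $y_i$ be the vector $y$ of Lemma 8. Keeping entries in $[0,1]$ and supports from growing, move to a vertex while preserving each couple's own test values and also $\sum_if(y_i)$ for every test function $f$. Only $O(n)$ entries remain fractional.

While some couple has more fractional entries than test functions, choose one more such entry than it has test functions. Some nonzero direction on these entries preserves its test values. Move along this direction or its opposite until an entry becomes integral, with probabilities that make the expected move zero. This takes $O(n)$ moves, each changing $O(\log n)$ entries.

*Step 3: round.* Independently round ordinary couples by Lemma 2, and couples with slots by Lemma 8. For a dedicated couple $j$, instead take an outcome with an open slot and replace $U$ by $U_j$.

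*Step 4: repair an ordinary batch.* Each couple has at most six fractional entries, so its bundle has few top goods. By Lemma 2, its bundle is unacceptable with probability $O(\varepsilon)$. Its *deviation* $(|B\cap S^*|-a^*,|B\cap T^*|-b^*)$ lies in $\{-7,\dots,7\}^2$ and has mean $O(\varepsilon)$.

By Hoeffding's inequality, except with probability $n^{-2}$, both the number of unacceptable bundles and the total deviation of the acceptable ones are $O(s\varepsilon+\sqrt{s\log n})$. We stop if this fails. By Lemma 4, we can select $O(s\varepsilon+\sqrt{s\log n})$ couples, including all those with unacceptable bundles, so that the deviations of the others sum to zero.

Round the selected couples again, using Lemma 3 with $S^*$ and $T^*$. Their new bundles have loss at most $2/3+o(1)$ and nonpositive deviation, and each changes in at most six goods. Now every bundle in the batch is acceptable, and by (4) their total worth is at most $s\bar\rho$.

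*Error analysis.* For any test function $f$, the value removed from the pool by this batch is
$$\mu f(P)+Z+O\big(s\varepsilon+\sqrt{s\log n}\big),$$
plus $O(\log n)$ for each dedicated couple. Here $Z$ is a sum of $O(n)$ martingale differences of size $O(\log n)$, coming from Steps 2 and 3. Removing exactly $\mu f(P)$ would leave $f(P)/k$ unchanged. The other terms change it by their sum divided by $k-s\ge k_0$.

Over all batches there are $O(n^{7/4})$ martingale differences. By Azuma's inequality, with probability $1-o(1)$ their cumulative effect is $O(n^{7/8}\log^2n/k_0)$ for every $f$ at all times. The square-root terms obey the same bound. The dedicated couples and their sets $U_j$ contribute $O(n^{1-c}\log n/k_0)$. Thus, for an absolute constant $C\ge1$, the error before batch $t$ satisfies
$$\varepsilon_t\le n^{-c+31\beta}+\sum_{t'<t}\frac{Cs_{t'}}{k_{t'}-s_{t'}}\,\varepsilon_{t'}.$$
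The discrete Gronwall inequality gives $\varepsilon_t\le n^{-c+31\beta}(n/k_0)^C$. This is at most $n^{-c/2}$ by the choice of $\beta$. So with probability $1-o(1)$ we never stop, and the bound also holds after the last batch.

Conditional on the past, each non-dedicated slot opens with a probability of at least $n^{-3\beta}$ that is fixed in advance. These events are therefore independent; if we stop early, we extend them by independent coin flips. A given donor fails for a given good with probability at most
$$(1-n^{-12\beta})^{n^{14\beta}}\le\exp(-n^{2\beta}).$$
A union bound shows that all donors work with probability $1-o(1)$, and a Chernoff bound gives the claim about converters.

Finally, Lemmas 7 and 8 and Step 4 show that the bundles have total worth at most $(n-k_0)\bar\rho-\delta$. Hence $\omega(P)\ge k_0\bar\rho$. ∎

It remains to serve the final couples.

**Lemma 10.** *The bundles of Lemma 9 can be modified and extended to disjoint acceptable bundles for all couples.*

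*Proof.* Take a vertex of the polytope of nonnegative vectors $x_i$, one for each final couple, with $\sum_ix_i=\mathbf 1_P$ and $f(x_i)=f(P)/k_0$ for its six test functions. At most $6k_0$ goods are shared by several supports.

The columns of the positive variables are linearly independent. So, for any set $K$ of final couples, the goods shared within $K$ account for at most $12|K|$ positive entries of those couples. We can therefore order the final couples so that each shares at most twelve goods with later ones. Declare the last couple sharing a good to be its *owner*.

Apply Lemma 3 to each $x_i$, with $\tilde u,\tilde v,S^*,T^*$. By (4), the resulting bundle $B_i$ has worth at most $\bar\rho$. Remove from it the at most twelve shared goods that $i$ does not own. For each removed good lying in a large class, file a *request* for a good of that class.

The bundles are now disjoint. Once the requests are met, each loss is at most $2/3+12/100+o(1)$. Each bundle then has only $O(k_0)<n$ top goods of either member, so it is acceptable.

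At most $6k_0$ goods of $P$ are unused. Since $\omega(P)\ge k_0\bar\rho$, their total worth is at least that of the requests. Let $e_p$ be the number of unused regular goods of category $p$ minus the number of requests in that category.

Choose integers $d_X=O(k_0)$, zero for non-fat $X$, with $\sum_{\pi(X)=p}d_X=e_p$ for each $p$. Then $\rho(\sum_Xd_XX)\ge0$. By (2), after moving $O(k_0)$ units between types of the same category, we may assume
$$d_{11}+d_{10}\ge0\qquad\text{and}\qquad d_{11}+d_{01}\ge0.$$

To *activate* an open converter, free the goods in its slot and file a request for each of its intake cells. This raises $d_X$ by one for each type in its pattern and lowers it by one for each type in its intake.

If $d_{11}<0$, activate $-d_{11}$ converters of the first kind. Otherwise the deficits in $d_{10}$ and $d_{01}$ are each at most $d_{11}$. Remove their common part with converters of the second kind, and the remainder with the third or fourth kind. In both cases every type involved has $d_X\ne0$ and so is fat. Only $O(k_0)$ converters are needed, which Lemma 9 provides.

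Now $d_{11},d_{10},d_{01}\ge0$. After adding stock dummies to category $\pi(00)$, every category has at least as many available regular goods as requests. Match the requests to distinct available goods of the same category.

Each request has its own working donor, which takes the matched good and frees a good of the requested set. No couple belongs to two chains, so these exchanges do not interfere. They meet every request and leave every bundle acceptable. ∎

Lemma 10 contradicts the choice of our sequence of instances, and the theorem follows. ∎

## 7 Extensions and Larger Groups

Theorem 5 also covers a mixture of couples and single agents, since a single agent can be duplicated. In the model of Bu et al. [3], it shows that doubly PROP-1 allocations exist for all sufficiently large numbers of agents with additive valuations.

Gölz and Yaghoubizade [11] showed that PROP1 can fail for groups of three, and a large number of groups does not help. For $n\ge5$, take $2n-1$ goods and cover them by three sets of size $n-2$. In every group, let each member correspond to one of the three sets, valuing its goods at 0 and the other $n+1$ goods at 1. Every agent needs a good that she values, and no good is valued by all three members. Each group thus needs two goods, which is impossible. So two is the largest group size for which Theorem 5 holds.

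## 8 Conclusion

We have shown that both members of every couple can be guaranteed PROP1 once the number of couples exceeds an absolute constant. This settles the existence question for all but finitely many $n$, with no restriction on the goods or the additive valuations. It does not settle the question for every $n$. The proof gives no explicit threshold, and its concentration arguments do not apply to small instances. We conjecture that no threshold is needed.

The proof also does not give a polynomial-time algorithm, since both the sunflower reduction and the choice of a frame are existential. Finding one, as is possible for PROP2 [11], remains open.

## References

[1] R. Aharoni, E. Berger, M. Chudnovsky, D. Howard and P. Seymour. Large rainbow matchings in general graphs. *European Journal of Combinatorics*, 2019. arXiv:1611.03648.

[2] J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics*, 1981.

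[3] X. Bu, Z. Li, S. Liu, J. Song and B. Tao. Fair division with allocator's preference. *WINE*, 2023. Revised version: arXiv:2310.03475.

[4] E. Budish, Y.-K. Che, F. Kojima and P. Milgrom. Designing random allocation mechanisms: theory and applications. *American Economic Review*, 2013.

[5] V. Conitzer, R. Freeman and N. Shah. Fair public decision making. *EC*, 2017.

[6] A. Deligkas, E. Eiben, R. Ganian, T.-L. Goldsmith, M. Gründel and S. Wietheger. Subjective valuations make it hard to be fair: the complexity of resource allocation to groups of agents. arXiv:2610.28213, 2026.

[7] M. Dupré la Tour. Bad news for couples: bounds for fair division of indivisible items among groups. arXiv:2601.01012, 2026.

[8] F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Transactions on Algorithms*, 2020.

[9] P. Erdős and R. Rado. Intersection theorems for systems of sets. *Journal of the London Mathematical Society*, 1960.

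[10] P. Erdős and A. Sárközy. Arithmetic progressions in subset sums. *Discrete Mathematics*, 1992.

[11] P. Gölz and H. Yaghoubizade. Fair division among couples and small groups. arXiv:2508.13432, 2025.

[12] V. S. Grinberg and S. V. Sevast'yanov. Value of the Steinitz constant. *Functional Analysis and Its Applications*, 1980.

[13] M. Kyropoulou, W. Suksompong and A. A. Voudouris. Almost envy-freeness in group resource allocation. *Theoretical Computer Science*, 2020.

[14] P. Manurangsi and R. Meka. Tight lower bound for multicolor discrepancy. *SOSA*, 2026. arXiv:2504.18489.

[15] P. Manurangsi and W. Suksompong. Almost envy-freeness for groups: improved bounds via discrepancy theory. *Theoretical Computer Science*, 2022.

[16] V. Rödl. On a packing and covering problem. *European Journal of Combinatorics*, 1985.

[17] V. Rödl, A. Ruciński and E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing*, 2006.

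[18] A. Shekhovtsov, G. Sokolov, M. Cherniavskii and A. Kupavskii. Nearly tight bounds for proportional group fair divisions and one-sided discrepancy. arXiv:2609.03682, 2026.

[19] H. Steinhaus. The problem of fair division. *Econometrica*, 1948.
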